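\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Singularly perturbed KPP equations in open chaotic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a KPP reaction with small diffusivity $\ve$ in a time-periodic flow whose trapped
trajectories form a hyperbolic set with one contracting direction. For planar flows the fractal
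reaction law of Toroczkai, K\'arolyi, P\'entek, T\'el and Grebogi predicts that the amount of product
is of order $\ve^{(2-D_0)/2}$, where $D_0$ is the box dimension of the unstable manifold. We prove
this law above an explicit reaction rate and show that it fails at lower rates. The exponent is found
for all rates at which the linearized problem is unstable in the limit. It is given by the largest dimension of an
invariant measure whose escape rate does not exceed the reaction rate, and it moves from the information
dimension to the box dimension as the rate increases. The maximizing measure is unique and describes the
trajectories that carry the product.
\end{abstract}

\section{Introduction}

We study the large-time behaviour, for small $\ve>0$, of solutions to the equation
\begin{equation}\label{Pr}
\partial_t u+b(x,t)\cdot\nabla u=\ve\Delta u+g(x,t,u)\,u
\end{equation}
in a bounded domain $\Omega\subset\R^N$, with
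\begin{equation}\label{Bound}
u=0\quad\text{on }\partial\Omega .
\end{equation}
The coefficients are periodic in time and the reaction is of Kolmogorov--Petrovsky--Piskunov (KPP)
type. The model case is
\begin{equation}\label{Fisher}
\partial_t u+\dv(bu)=\ve\Delta u+r\,u(1-u),\qquad r>0 .
\end{equation}

Such equations describe autocatalytic reactions and plankton growth in a region through which fluid
passes, for instance the wake of an obstacle. Most fluid particles are washed out, and those that stay
forever typically form a fractal set, the chaotic saddle. A reaction can persist on thin filaments along the
unstable manifold of this set; see the survey \cite{T05}.

Our aim is to determine how the total mass
$$
M_\ve(t)=\int_\Omega u(x,t)\dd x
$$
scales with $\ve$ at large times, and on which trajectories it is located.

The question goes back to Toroczkai, K\'arolyi, P\'entek, T\'el and Grebogi \cite{To98}, \cite{Ka99}.
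They treated the product in a planar flow as a fattened copy of the unstable manifold, of thickness
proportional to the front speed. As the KPP speed is $2\sqrt{r\ve}$, this gives the \emph{fractal
reaction law}
\begin{equation}\label{Law}
M_\ve\sim\ve^{(2-D_0)/2},
\end{equation}
where $D_0$ is the box dimension of the unstable manifold. Exact results for a kinematic model based on the
baker map were obtained in \cite{To01}, and the law was extended to attractors in \cite{T04}. In practice $D_0$ is often
identified with the information dimension $D_1$ of the Kantz--Grassberger formula \cite{KG}, since the two tend to be
numerically close \cite[Section II]{Ar}.

For the Fisher equation itself, Neufeld, Haynes and T\'el \cite{NHT} used simulations and a
one-dimensional filament model to describe the extinction of slow reactions and the fractal scaling of
the steady state. Perlekar, Benzi, Nelson and Toschi \cite{Pe10} observed numerically a related loss of carrying
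capacity in compressible flows. We know of no proof of \eqref{Law} for a reaction-diffusion equation,
and of no description of its range of validity.

The rigorous results closest to ours concern the linear problem. Kifer expressed the limit of the principal
eigenvalue through local eigenvalues of hyperbolic points and cycles \cite{Ki80}, and more generally
through topological pressure \cite{Ki90}. Piatnitski, Rybalko and Rybalko \cite{PRR} combined such local eigenvalues
with localized test functions to select the component that carries the principal eigenfunction.
Linear results of this kind give the persistence threshold, but not the size of the saturated state.

Here we attach a local eigenvalue $\sigma(\mu)$ to every invariant measure $\mu$ and prove that the
exponent of $M_\ve$ is determined by the largest dimension of a measure with $\sigma(\mu)\ge0$. The reason is as follows. A
filament of thickness $\sqrt\ve$ is diluted at the rate of its Lyapunov exponent, is refilled by merging
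with its neighbours at the rate of the entropy, and grows at the reaction rate. Only the families of
filaments with a nonnegative balance saturate. Thus \eqref{Law} holds for fast reactions, while for slower
ones the exponent varies with $r$, a regime that \eqref{Law} does not predict. The lower bound comes from
subsolutions built from Gibbs measures. The upper bound comes from an inequality that bounds the mass by a
fractional power of itself.

The results cover compressible flows, attractors, growth rates of variable sign and all dimensions $N\ge 2$.
They require uniform hyperbolicity with a single contracting direction, which for $N=2$ means any
hyperbolic set of saddle type. Flows with elliptic islands or homoclinic tangencies are not treated.

\section{Problem setup and results}

We make the following assumptions.
\begin{itemize}
\item[({\bf a1})] $\Omega\subset\R^N$, $N\ge2$, is bounded, connected and smooth. The functions $b$ and $g$ are
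smooth and $1$-periodic in $t$. Without loss of generality $b$ is defined on $\R^N\times\R$ and vanishes for large $|x|$.
\item[({\bf a2})] $g(x,t,u)\le c(x,t):=g(x,t,0)$ for $u\ge0$, and $g(x,t,U)\le0$ for some $U>0$. The initial datum
$u_0\in C(\overline\Omega)$ vanishes on $\partial\Omega$, $0\le u_0\le U$ and $u_0\not\equiv0$.
\end{itemize}
The value of $u$ at a point is determined by the past of the fluid particle, so we use the
\emph{backward} flow
$$
\frac{\rm d}{{\rm d}t}\Psi_t(x)=-b(\Psi_t(x),-t),\qquad \Psi_0(x)=x,\qquad T:=\Psi_1 .
$$
Define
$$
\Lambda=\{x:\ \Psi_t(x)\in\overline\Omega\ \ \forall t\in\R\},\qquad
\Gamma=\{x:\ \Psi_t(x)\in\overline\Omega\ \ \forall t\ge0\}.
$$
In physical terms $\Lambda$ is the chaotic saddle (or attractor) and $\Gamma$ is its unstable manifold.
\begin{itemize}
\item[({\bf a3})] $\Lambda\neq\emptyset$ and $\Psi_t(\Lambda)\subset\Omega$ for all $t$. The set $\Lambda$ is hyperbolic and
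topologically mixing for $T$, with splitting $E^u\oplus E^s$ and $\dim E^u=1$.
\end{itemize}
The bundles refer to $T$, so $E^u$ is the direction that the physical flow compresses. Set
$$
\chi(z)=\log\big\|DT(z)|_{E^u_z}\big\|,\qquad \phi(x)=\int_0^1c(\Psi_t(x),-t)\dd t,\qquad S_nf=\sum_{k=0}^{n-1}f\circ T^k .
$$
For a $T$-invariant probability measure $\mu$ on $\Lambda$ let $h(\mu)$ be its entropy, let
$\lambda(\mu)=\int\chi\dd\mu>0$, and define
\begin{equation}\label{sigma}
\sigma(\mu)=h(\mu)-\lambda(\mu)+\int\phi\dd\mu,\qquad D(\mu)=N-1+\frac{h(\mu)}{\lambda(\mu)} .
\end{equation}
By Ruelle's inequality $N-1\le D(\mu)\le N$. For ergodic $\mu$ the ratio $h/\lambda$ is the dimension of $\mu$ across
the filaments. The function $D$ has a unique maximizer $\mu_0$, and $D_0:=D(\mu_0)$ is the box dimension of $\Gamma$ near
$\Lambda$; see \cite{MM}, \cite{Pes}. We write $\sigma_{\max}=\max_\mu\sigma(\mu)$.

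\begin{thm}\label{Mainth}
Let ({\bf a1})--({\bf a3}) hold and let $u$ solve \eqref{Pr}--\eqref{Bound}.
\begin{itemize}
\item[(i)] If $\sigma_{\max}<0$, then for small $\ve$ we have $M_\ve(t)\to0$ as $t\to\infty$.
\item[(ii)] If $\sigma_{\max}>0$, then
\begin{equation}\label{Max}
D_*=\max\bigl\{D(\mu);\ \sigma(\mu)\ge0\bigr\}
\end{equation}
is attained at exactly one measure $\mu_*$. For every $\eta>0$ and all sufficiently small $\ve$,
$$
\ve^{(N-D_*)/2+\eta}\le\liminf_{t\to\infty}M_\ve(t)\le\limsup_{t\to\infty}M_\ve(t)\le C\bigl(\sqrt\ve\,|\log\ve|\bigr)^{N-D_*}.
$$
\item[(iii)] If $\sigma(\mu_0)>0$, then for small $\ve$
$$
C^{-1}\ve^{(N-D_0)/2}\le\liminf_{t\to\infty}M_\ve(t)\le\limsup_{t\to\infty}M_\ve(t)\le C\ve^{(N-D_0)/2}.
$$
\item[(iv)] Let $\sigma_{\max}>0$ and $n_\ve=\lfloor|\log\ve|/(2\lambda(\mu_*))\rfloor$. For a bounded Lipschitz function $f$ on $\R^N$ and
$\eta>0$, let $Y_\ve$ be the set of $x\in\Omega$ with $|n_\ve^{-1}S_{n_\ve}f(x)-\int f\dd\mu_*|>\eta$. Then, with $k$ running over the integers,
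$$
\lim_{\ve\to0}\ \limsup_{k\to\infty}\frac1{M_\ve(k)}\int_{Y_\ve}u(x,k)\dd x=0 .
$$
\end{itemize}
The constants and the smallness conditions on $\ve$ do not depend on $u_0$.
\end{thm}

Part (i) is the time-periodic counterpart of the linear theory in \cite{Ki90}. Parts (ii)--(iv) are the new results.

For equation \eqref{Fisher} we have $c=r-\dv b$, so $\phi=r+\log|\det DT|$ and
$$
\sigma(\mu)=r-\kappa(\mu),\qquad \kappa(\mu):=\lambda^+(\mu)-h(\mu),
$$
where $\lambda^+(\mu)=-\int\log|\det DT|_{E^s}|\dd\mu$ is the sum of the positive Lyapunov exponents of the physical flow.
The number $\kappa=\min_\mu\kappa(\mu)$ is the escape rate. It is attained only at the natural measure $\mu_{\rm nat}$,
and it vanishes exactly when $\Lambda$ is an attractor of the physical flow \cite[Chapter 4]{Bo}. Put $D_1=D(\mu_{\rm nat})$. For planar incompressible flows
$D_1=2-\kappa/\lambda(\mu_{\rm nat})$ is the information dimension of Kantz and Grassberger. For planar
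attractors it is the Kaplan--Yorke dimension.

\begin{cor}\label{Cor}
Consider \eqref{Fisher} under ({\bf a1}) and ({\bf a3}), and set $r_0=\kappa(\mu_0)$. For $r>\kappa$ the dimension in
Theorem \ref{Mainth} is
$$
D_*(r)=\max\bigl\{D(\mu);\ \kappa(\mu)\le r\bigr\}.
$$
For $r>r_0$ the fractal reaction law holds up to constant factors. If $\mu_{\rm nat}\ne\mu_0$, then $\kappa<r_0$, and on
$(\kappa,r_0]$ the function $D_*(r)$ increases continuously and strictly from $D_1$ to $D_0$. In particular the law fails
for $\kappa<r<r_0$.
\end{cor}

Here is an incompressible example in which both regimes occur. Let $p,q\ge0$ be smooth $1$-periodic functions of mean one,
which on $[0,1]$ are supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Let $b=(p(t)x_2,\ q(t)(x_1^2-16))$ on a large disc $\Omega$.
The period map is affinely conjugate to the H\'enon map $w_{n+1}=15-w_n^2-w_{n-1}$. Its bounded orbits form
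a hyperbolic full $2$-shift \cite{DN}, so ({\bf a3}) holds. The measures $\mu_{\rm nat}$ and $\mu_0$ are the
equilibrium states of $-\chi$ and $-(D_0-1)\chi$, and $D_0<2$ because $\Lambda$ is not an attractor. They could coincide
only if $\chi$ were cohomologous to a constant. This is impossible, since at the two fixed points the derivative has traces $10$ and $-6$.

\section{Probabilistic representation and hyperbolic estimates}

We write $\delta=\sqrt\ve$ and scale $u$ so that $U=1$; then $0\le u\le1$. The letter $C$ denotes constants independent
of $\delta$, of the points and of the lengths of the orbit segments involved. The relation $A\asymp B$ means $C^{-1}A\le B\le CA$.

Let $\nu_z$ be a unit normal to $E^s_z$. After replacing the period by a multiple we may assume that
\begin{equation}\label{Norm}
\|DT|_{E^s}\|\le\tfrac14,\qquad e^{\chi}\ge4,\qquad |DT(z)^*\nu_{Tz}|\ge4\qquad\text{on }\Lambda .
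\end{equation}
This multiplies $\ve$ by a constant and replaces $T$ by a power. The sign of $\sigma_{\max}$, the measures $\mu_0,\mu_*$ and their dimensions do not change.
Indeed, Step I of Section \ref{Match} expresses them through pressure and equilibrium states, without using \eqref{Norm}, and $T$ and its powers have the same equilibrium states.

Let $B$ be a standard Brownian motion in $\R^N$, $B_m^*=\max_{t\le m}|B_t|$, and
$$
X_t(x)=x-\int_0^tb(X_\tau(x),-\tau)\dd\tau+\sqrt2\,\delta B_t .
$$
For each path of $B$ the maps $X_t$ are diffeomorphisms, and Gronwall's inequality gives
\begin{equation}\label{Gron}
|X_t(x)-\Psi_t(x)|+\|DX_t(x)-D\Psi_t(x)\|\le C_m\delta B^*_m,\qquad 0\le t\le m .
\end{equation}
Also $\mathbb P(B_m^*>L)\le C_me^{-L^2/C_m}$. Let $\cP$ be the period map of the linearization of
\eqref{Pr}--\eqref{Bound} at zero. By the Feynman--Kac formula,
\begin{equation}\label{FK}
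\cP^nv(x)=\mathbb E\Bigl[\exp\Bigl(\int_0^nc(X_t,-t)\dd t\Bigr)v(X_n);\ X_t\in\Omega\text{ for }0\le t\le n\Bigr].
\end{equation}
Integrating the equation over $\Omega$, and using Nash's inequality \cite{Na} in the standard way, we have
\begin{equation}\label{Lone}
M_\ve'(t)\le CM_\ve(t),\qquad \|\cP\|_{L^1\to L^1}\le C,\qquad \|\cP\|_{L^1\to L^\infty}\le C\delta^{-N}.
\end{equation}
By the first of these bounds it suffices to estimate $M_\ve$ at integer times.

By ({\bf a3}) the set $\Lambda$ is locally maximal. We fix a small $\alpha>0$ and use the following classical facts, for
which see \cite{Bo} and \cite[Chapters 6, 18--20]{KH}. Whenever we require $C\alpha$ to be small, $C$ is independent of $\alpha$.
\begin{itemize}
\item[(F1)] If $z\in\Lambda$ and $|T^kx-T^kz|\le10\alpha$ for $0\le k\le n$, then
$|T^kx-T^kz|\le C\alpha(2^{-k}+2^{k-n})$. Hence the Birkhoff sums of a H\"older function along two such segments differ by a
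bounded amount. The function $\chi$ is H\"older.
\item[(F2)] For $\beta\le10\alpha$ let $W^s_\beta(z)=\{y:|T^ky-T^kz|\le\beta\ \ \forall k\ge0\}\subset\Gamma$. This set lies in the local stable
manifold of $z$ and contains all its points within distance $\beta/C$ of $z$. The local stable manifold is a $C^1$ graph over $E^s_z$, tangent to
$E^s_z$ at $z$, and it depends continuously on $z$ in the $C^1$ topology. The compact sets $T^k\Gamma$ decrease to $\Lambda$.
By shadowing, for every $\beta>0$ each point of $\Gamma$ close enough to $\Lambda$ belongs to some $W^s_\beta(z)$.
\item[(F3)] There are a mixing subshift of finite type $\Sigma$ and a H\"older surjection $\pi:\Sigma\to\Lambda$ that intertwines the shift
with $T$. The rectangles $R_i=\pi\{a:a_0=i\}$ have diameter at most $\alpha$. We denote the shift by $T$ as well, and regard functions on $\Lambda$
as functions on $\Sigma$. For a word $w$ of length $|w|$, $[w]$ is the cylinder $\{a: a_0\dots a_{|w|-1}=w\}$.
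\item[(F4)] Let $P$ denote topological pressure on $\Lambda$, and let $j$ be H\"older with $P(-j)=0$. Then $-j$ has a unique equilibrium state $\mu$. It
is ergodic and $h(\mu)=\int j\dd\mu$. It is the image of an invariant measure on $\Sigma$, also denoted by $\mu$, and
$$
\mu[a_0\dots a_{n-1}]\asymp e^{-S_nj(a)},\qquad
\mu\bigl\{z'\in\Lambda:\ |T^kz'-T^kz|\le10\alpha,\ 0\le k<n\bigr\}\le Ce^{-S_nj(z)} .
$$
For continuous $f$ and $\eta>0$, $\mu\{|n^{-1}S_nf-\int f\dd\mu|>\eta\}$ decays exponentially in $n$ \cite{KiLD}.
\end{itemize}

To $a\in\Sigma$ we attach the plaque
$$
W(a)=\{y:\ \dist(T^ky,R_{a_k})\le\alpha\ \ \forall k\ge0\}.
$$
It depends only on the future $(a_k)_{k\ge0}$, and
\begin{equation}\label{Plaque}
W^s_\alpha(\pi a)\subset W(a)\subset W^s_{2\alpha}(\pi a),\qquad TW(a)\subset W(Ta).
\end{equation}
For small $s>0$ let $\cW_s$ be the set of words $w$ such that $\max_{[w]}S_{|w|}\chi\ge\log(1/s)$ and no shorter prefix of $w$ has this
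property. This is the usual Moran cover \cite{Pes}. The cylinders $[w]$, $w\in\cW_s$, partition $\Sigma$, and
\begin{equation}\label{Moran}
e^{-S_{|w|}\chi}\asymp s\ \text{ on }[w],\qquad |w|\asymp\log(1/s).
\end{equation}

Write $\xi=\xi^u+\xi^s$ according to $E^u_z\oplus E^s_z$, and let $\cC_z(l)=\{\xi:|\xi^s|\le l|\xi^u|\}$. Since $\alpha$ is small,
$\cC_z(1)\subset\cC_{z'}(2)$ whenever $|z-z'|\le10\alpha$.

\begin{lem}\label{Lmat}
There is $\eta_0>0$ with the following property. Let $z\in\Lambda$, $n\ge1$, and let $A_k$ be matrices with
$\sum_{k<n}\|A_k-DT(T^kz)\|\le\eta_0$. Then $A=A_{n-1}\cdots A_0$ satisfies $\|A\|\le Ce^{S_n\chi(z)}$. Moreover
$A\xi\in\cC_{T^nz}(1)$ and $|A\xi|\ge C^{-1}e^{S_n\chi(z)}|\xi|$ for all $\xi\in\cC_z(3)$.
\end{lem}
\begin{proof}
Let $\eta_k=\|A_k-DT(T^kz)\|$ and $\chi_k=\chi(T^kz)$. In the norms $\max(|\xi^u|,|\xi^s|)$ the matrix $A_k$ has norm at most $e^{\chi_k}+C\eta_k$. For
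$\xi\in\cC_{T^kz}(3)$ we have $|(A_k\xi)^u|\ge(e^{\chi_k}-C\eta_k)|\xi^u|$ and $|(A_k\xi)^s|\le(\frac34+C\eta_k)|\xi^u|$. It remains to multiply these bounds.
\end{proof}

\begin{lem}\label{Ltrack}
Given $K\ge1$ and $\beta\in(0,\alpha]$, there is $n_0$ such that the following holds for small $s$. Let $w\in\cW_s$, $a\in[w]$,
$y\in W(a)$ and $n=|w|-n_0$. If $|x_0-y|\le Ks$ and $|x_{k+1}-Tx_k|\le Ks$ for $k<n$, then
$$
|x_k-T^ky|\le\beta\,2^{k-n},\qquad 0\le k\le n .
$$
\end{lem}
\begin{proof}
Suppose that the bound holds for all indices $i<k$, and let $z=\pi a$. Then
$$
x_{i+1}-T^{i+1}y=A_i(x_i-T^iy)+e_i,\qquad |e_i|\le Ks,
$$
where $A_i$ is the average of $DT$ over the segment $[T^iy,x_i]$. By (F1), $\|A_i-DT(T^iz)\|\le C\alpha(2^{i-n}+2^{-i})$, so Lemma \ref{Lmat} applies to all
partial products. Using \eqref{Norm} and \eqref{Moran} we get
$$
|x_k-T^ky|\le CKs\sum_{i=0}^ke^{S_k\chi(z)-S_i\chi(z)}\le 2CKs\,e^{S_k\chi(z)}\le C'K4^{k-|w|}.
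$$
Choose $n_0$ with $C'K4^{-n_0}\le\beta$, and conclude by induction.
\end{proof}

\section{Matching upper and lower bounds for the mass and selection of the invariant measure}\label{Match}

We prove Theorem \ref{Mainth} in four steps. Two technical lemmas are stated on the way and proved in Sections \ref{Loc}--\ref{Sub}.

\smallskip\noindent{\it Step I: The constrained maximum.}
We use a duality familiar from multifractal analysis (cf. \cite{BS}). For $\theta\in[0,1]$ let $d(\theta)$ be the unique root of
$$
P\bigl(\theta\phi-d(\theta)\chi\bigr)=0,
$$
and let $\mu_\theta$ be the equilibrium state of this potential. Since the pressure is analytic on H\"older functions \cite{Ru}, the numbers
$d(\theta)$, $D(\mu_\theta)$ and $\sigma(\mu_\theta)$ are continuous in $\theta$. The variational principle says that
$h(\mu)+\theta\int\phi\dd\mu\le d(\theta)\lambda(\mu)$, that is,
\begin{equation}\label{Dual}
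(1-\theta)\bigl(N-D(\mu)\bigr)\ge1-d(\theta)+\theta\,\frac{\sigma(\mu)}{\lambda(\mu)},
\end{equation}
with equality if and only if $\mu=\mu_\theta$. For $\theta=0$ we recover the maximizer $\mu_0$ of $D$, and $N-D_0=1-d(0)\ge0$. For $\theta=1$ we
see that $d(1)-1$ and $\sigma(\mu_1)$ have the sign of $\sigma_{\max}$.

Let $\sigma_{\max}>0$. If $\sigma(\mu_0)>0$, put $\theta_*=0$. Otherwise let $\theta_*$ be the largest zero of $\theta\mapsto\sigma(\mu_\theta)$ in $[0,1)$.
In both cases the measure $\mu_*:=\mu_{\theta_*}$ satisfies $\sigma(\mu_*)\ge0$ and $\theta_*\sigma(\mu_*)=0$. By \eqref{Dual} it is the only maximizer in \eqref{Max}, and
\begin{equation}\label{Star}
1-d(\theta_*)=(1-\theta_*)(N-D_*),\qquad \sigma(\mu_\theta)>0\ \text{ for $\theta$ slightly larger than }\theta_* .
\end{equation}
We also note that (F4) and \eqref{Moran} give
\begin{equation}\label{Count}
e^{\theta S_{|w|}\phi}\asymp s^{-d(\theta)}\mu_\theta[w]\ \text{ on }[w],\ w\in\cW_s,\qquad\text{hence}\qquad \#\cW_s\le Cs^{-d(0)}\le C/s .
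\end{equation}

\smallskip\noindent{\it Step II: Upper bound for the mass.}
A number $\alpha_1\in(0,\alpha/4]$ will be fixed in Section \ref{Loc}. A compact regular $C^1$ arc $\gamma$ is called \emph{admissible} if, for some
$z_0\in\Lambda$, it lies in the ball $B(z_0,2\alpha_1)$ and its tangent vectors lie in $\cC_{z_0}(1)$. The chords of such an arc lie in the same cone, and
the length of each subarc is comparable to its chord. For $w\in\cW_s$ put
$$
E_w=\{x:\ \dist(x,W(a))\le s\ \text{ for some }a\in[w]\}.
$$

\begin{lem}\label{Lupper}
Let $\delta$ be small, and let $v:\R^N\to[0,1]$ be a Borel function with $v\le\cP v$ everywhere. Let $\cN$ be the supremum of the line
integrals $\int_\gamma v$ over admissible arcs. Then
\begin{equation}\label{UpA}
\cN\le C\delta^{1-d(0)} .
\end{equation}
Furthermore, let $L=(N+1)\log(1/\delta)$ and $s=\delta L$. For each admissible $\gamma$ we have $v\le C\delta^{N+1}$ on
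$\gamma\setminus\bigcup_{w\in\cW_s}E_w$, and
\begin{equation}\label{UpB}
\int_{\gamma\cap E_w}v\le Cs^{1-d(\theta)}\,\cN^{\theta}\,\mu_\theta[w]+Cs\,\delta^{N+1},\qquad w\in\cW_s,\quad\theta\in[0,1].
\end{equation}
\end{lem}

Let $v$ be as in the lemma. Summing \eqref{UpB} over $w$ and using \eqref{Count} gives
\begin{equation}\label{Self}
\cN\le Cs^{1-d(\theta)}\cN^\theta+C\delta^{N+1}.
\end{equation}
To pass from arcs to $\Omega$, let $O_1=\{\dist(\cdot,\Lambda)<\alpha_1\}$. By compactness there are $m_0$ and $\beta>0$ such that $x\in O_1$
whenever $\Psi_t(x)$ stays within $\beta$ of $\overline\Omega$ for $|t|\le m_0$. By \eqref{Gron}, the event that $X_t\in\Omega$ for
$t\le2m_0$ while $X_{m_0}\notin O_1$ therefore has probability at most $Ce^{-1/(C\ve)}$. Since $v\le\one_{O_1}v+\one_{O_1^c}\cP^{m_0}1$, we obtain
\begin{equation}\label{Glob}
v\le\cP^{m_0}(\one_{O_1}v)+Ce^{-1/(C\ve)} .
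\end{equation}
The set $O_1$ is covered by finitely many balls $B(z_0,2\alpha_1)$, and each ball is foliated by segments parallel to $E^u_{z_0}$. Fubini's theorem
and \eqref{Lone} yield
\begin{equation}\label{Vol}
\int_\Omega v\dd x\le C\cN+Ce^{-1/(C\ve)} .
\end{equation}

Now let $\bar u(x)=\limsup_{k\to\infty}u(x,k)$, extended by zero outside $\Omega$. By ({\bf a2}) we have $u(\cdot,k+1)\le\cP u(\cdot,k)$. Fatou's lemma gives
$\bar u\le\cP\bar u$ and $\limsup_kM_\ve(k)\le\int\bar u$. Take $v=\bar u$. Then \eqref{UpA} and \eqref{Vol} give the upper bound in (iii). If $\sigma_{\max}>0$,
then \eqref{Self} with $\theta=\theta_*<1$ and \eqref{Star} give
\begin{equation}\label{Nfin}
\cN\le Cs^{N-D_*},
\end{equation}
which is the upper bound in (ii).

Suppose that $\sigma_{\max}<0$ and $\bar u\not\equiv0$, and take $v=\bar u/\sup\bar u$. As $d(1)<1$, inequality \eqref{Self} with $\theta=1$ gives
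$\cN\le C\delta^{N+1}$. By \eqref{Lone} and \eqref{Vol}, $1=\sup v\le C\delta^{-N}\int v\le C\delta$, which is false for small $\delta$. This proves (i).

\smallskip\noindent{\it Step III: Lower bound for the mass.}

\begin{lem}\label{Llower}
Let $\sigma(\mu_\theta)>0$. Suppose that either $d<h(\mu_\theta)/\lambda(\mu_\theta)$, or $\theta=0$ and $d=d(0)$. Then there are $m\ge1$ and $C$, and for
all small $\delta$ there is a Borel function $v_\delta$ with compact support in $\Omega$, such that
$$
0\le v_\delta\le1,\qquad \int_\Omega v_\delta\dd x\ge C^{-1}\delta^{1-d},\qquad \cP^mv_\delta\ge6v_\delta .
$$
\end{lem}

Choose $\tau_0\in(0,1)$ so that $g(x,t,u)\ge c(x,t)-1/m$ for $x\in\overline\Omega$ and $0\le u\le\tau_0e^{m\max|c|}$. Suppose that $u(\cdot,k)\ge\tau v_\delta$ with
$0<\tau\le\tau_0$. The solution that starts at time $k$ from $\min\{u(\cdot,k),\tau_0\}$ lies below $u$. During $m$ periods it also stays below
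$\tau_0e^{m\max|c|}$. Therefore
$$
u(\cdot,k+m)\ge e^{-1}\cP^m(\tau v_\delta)\ge2\tau v_\delta .
$$
By the strong maximum principle $u(\cdot,k)\ge\tau v_\delta$ for $k=1,\dots,m$ and some $\tau>0$. Iterating, we find $u(\cdot,k)\ge\tau_0v_\delta$ for all large $k$, so
$$
\liminf_{k\to\infty}M_\ve(k)\ge C^{-1}\tau_0\,\delta^{1-d}.
$$
The choice $\theta=0$, $d=d(0)$ completes the proof of (iii). By \eqref{Star} and the continuity of $D(\mu_\theta)$, we can also make $1-d$ arbitrarily close to $N-D_*$.
This completes the proof of (ii).

\smallskip\noindent{\it Step IV: Selection of the measure.}
Fix a small $\eta'>0$ and keep $s=\delta L$. Call $w\in\cW_s$ \emph{typical} if, for some $a\in[w]$, the averages $|w|^{-1}S_{|w|}f(a)$ and
$|w|^{-1}S_{|w|}\chi(a)$ are within $\eta'$ of the integrals of $f$ and $\chi$ against $\mu_*$. By (F4) and \eqref{Moran}, the other words have total
$\mu_*$-measure at most $Cs^\beta$ for some $\beta\in(0,1]$. Let $H$ be the union of the sets $E_w$ over typical $w$. We sum \eqref{UpB} with $\theta=\theta_*$ over the atypical words and use
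\eqref{Star}, \eqref{Nfin} and Fubini's theorem. This gives
$$
\int_{O_1\setminus H}\bar u\dd x\le Cs^{N-D_*+\beta}.
$$
A typical word satisfies $\bigl||w|-n_\ve\bigr|\le C\eta'n_\ve$ for small $\ve$, by \eqref{Moran}. Hence, if $T^{m_0}x$ is within $Cs$ of $H$, Lemma \ref{Ltrack} and (F1) give
$|S_{n_\ve}f(x)-n_\ve\int f\dd\mu_*|\le C\eta'n_\ve$. For $\eta'$ small this means $x\notin Y_\ve$. Thus for $x\in Y_\ve$ the event $X_{m_0}\in H$ requires $B^*_{m_0}>L$,
which has probability $O(\delta^{N+1})$. Now \eqref{Glob} and \eqref{Lone} yield
$$
\limsup_{k\to\infty}\int_{Y_\ve}u(x,k)\dd x\le\int_{Y_\ve}\bar u\dd x\le Cs^{N-D_*+\beta}.
$$
Dividing by the lower bound in (ii), taken with the exponent $(N-D_*)/2+\beta/4$, we obtain (iv). Theorem \ref{Mainth} is proved. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{Cor}]
The first two assertions restate (ii) and (iii). If $\mu_{\rm nat}\ne\mu_0$, then $\kappa<r_0$ because $\kappa(\cdot)$ has a unique minimizer.
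For $\kappa<r\le r_0$, Step I shows that the unique maximizer satisfies $\kappa(\mu_*)=r$. Hence $D_*(r)$ is strictly increasing on this
interval. The entropy is upper semicontinuous, so $D_*$ is right continuous and tends to $D(\mu_{\rm nat})$ as $r\downarrow\kappa$. Left continuity follows by
testing with convex combinations of $\mu_*$ and $\mu_{\rm nat}$, since $h$, $\lambda$ and $\kappa$ are affine.
\end{proof}

\section{Localization near the filaments}\label{Loc}

In this section we prove all the assertions of Lemma \ref{Lupper} except \eqref{UpB}. Let $\rho(x)=\dist(x,\Gamma)$.

\begin{lem}\label{Lrho}
The inequality $\rho(Tx)\ge2\rho(x)$ holds in a neighbourhood of $\Lambda$.
\end{lem}
\begin{proof}
Let $z\in\Lambda$ be nearest to $x$ and let $y\in\Gamma$ be nearest to $Tx$. Below, $o(1)$ refers to $|x-z|\to0$ and is uniform in $z$. We have
$\rho(Tx)\le C|x-z|$. By (F2), $y\in W^s_\beta(z')$ with $\beta=o(1)$, so $|z'-Tz|=o(1)$. In a ball of radius $C|x-z|$ about $Tz$, with $C$ as large as we wish, the local
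stable manifold of $z'$ lies in $\Gamma$. There it is the zero set of a $C^1$ function $\ell$ with $\nabla\ell=\nu_{Tz}+o(1)$.

As $\ell(y)=0$, we have $|\ell(Tx)|\le(1+o(1))\rho(Tx)$. The vector $DT(z)^*\nu_{Tz}$ is parallel to $\nu_z$. By \eqref{Norm}, the function
$t\mapsto\ell(T(x+t\nu_z))$ therefore has derivative at least $4-o(1)$ in modulus for $|t|\le\rho(Tx)/2$. So it vanishes for some such $t$, and $T(x+t\nu_z)\in\Gamma$.
The trajectory of $x+t\nu_z$ stays in $\Omega$ during the first period, because this point is close to $\Lambda$. Hence $x+t\nu_z\in\Gamma$ and $\rho(x)\le\rho(Tx)/2$.
\end{proof}

Take $\beta\le\alpha$ so small that Lemma \ref{Lrho} holds within distance $2\beta$ of $\Lambda$. By (F2) we can fix $\alpha_1\le\beta/4$ such that every point
of $\Gamma$ within $4\alpha_1$ of $\Lambda$ belongs to some $W^s_\beta(z)$. Let $O=\{\dist(\cdot,\Lambda)<3\alpha_1\}$.

\begin{lem}\label{Lbar}
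If $v$ is as in Lemma \ref{Lupper}, then $v\le Ce^{-\rho/\delta}$ in $O$.
\end{lem}
\begin{proof}
Choose $m\ge1$ with $T^m\Gamma\subset O_1$. By continuity there is $\rho_0>0$ with the following property. If $x\in O$ and $\rho(x)\le\rho_0$, then
$x,Tx,\dots,T^mx$ stay within $2\beta$ of $\Lambda$, and $\dist(T^mx,\Lambda)<2\alpha_1$. In particular $\rho(T^mx)\ge2\rho(x)$.

Let $A=\sup_Ove^{\rho/\delta}$, which is finite. We bound $ve^{\rho/\delta}$ in three regions. Where $\rho\le K\delta$ it is at most $e^K$.

Where $\rho\ge\rho_0$, the trajectories of $\Psi$ reach a fixed positive distance from $\overline\Omega$ in a bounded time, by compactness. Then \eqref{Gron} and \eqref{FK} give
$v\le Ce^{-1/(C\ve)}$, so $ve^{\rho/\delta}\le1$ for small $\delta$.

Finally let $K\delta\le\rho(x)\le\rho_0$, and put $\xi=|X_m-T^mx|/\delta\le CB_m^*$. If $\delta\xi<\alpha_1$, then $X_m\in O$ and $\rho(X_m)\ge2\rho(x)-\delta\xi$. Thus
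$$
v(x)\le\cP^mv(x)\le CAe^{-2\rho(x)/\delta}\,\mathbb Ee^{\xi}+Ce^{-1/(C\ve)},
$$
and $v(x)e^{\rho(x)/\delta}\le Ce^{-K}A+1$. Choosing $K$ with $Ce^{-K}\le\frac12$, we get $A\le\max\{e^K,\frac12A+1\}$.
\end{proof}

\begin{lem}\label{Lcover}
Let $\gamma$ be admissible and let $s$ be small. The sets $E_w$, $w\in\cW_s$, cover $\gamma\cap\{\rho\le s\}$. Each $\gamma\cap E_w$ is contained in a subarc $J_w$ of length
at most $Cs$.
\end{lem}
\begin{proof}
If $x\in\gamma$ and $\rho(x)\le s\le\alpha_1$, then a nearest point of $\Gamma$ is within $3\alpha_1$ of $\Lambda$. By the choice of $\alpha_1$ and \eqref{Plaque} it lies in some $W(a)$. This proves the first claim.

Let $x,x'\in\gamma\cap E_w$. Choose $a,a'\in[w]$ and $y\in W(a)$, $y'\in W(a')$ within distance $s$ of $x$ and $x'$ respectively. Put $z=\pi a$. Then $x-x'\in\cC_z(2)$, so either
$|x-x'|\le Cs$ or $y-y'\in\cC_z(3)$. Consider the second case and let $n=|w|-1$. For $k\le n$ both $T^ky$ and $T^ky'$ are within $2\alpha$ of $T^kz$.
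By (F1), Lemma \ref{Lmat} applies to the averages of $DT$ over the segments $[T^ky,T^ky']$, and gives
$$
4\alpha\ge|T^ny-T^ny'|\ge C^{-1}e^{S_n\chi(z)}|y-y'| .
$$
By \eqref{Moran}, $|y-y'|\le Cs$. So $|x-x'|\le Cs$ in both cases.
\end{proof}

By Lemma \ref{Lcover} and \eqref{Count}, the set $\gamma\cap\{\rho\le s\}$ has length at most $Cs^{1-d(0)}$. This extends to all $s>0$, since $d(0)\le1$. Lemma \ref{Lbar} now gives
$$
\int_\gamma v\le C\int_0^\infty{\rm length}\bigl(\gamma\cap\{\rho\le t\delta\}\bigr)e^{-t}\dd t\le C\delta^{1-d(0)},
$$
which is \eqref{UpA}. For $s=\delta L$ we have $\rho>s$ on $\gamma\setminus\bigcup E_w$, and there $v\le Ce^{-L}=C\delta^{N+1}$.

\section{The self-consistent upper bound}\label{SelfSec}

We now prove \eqref{UpB}. The idea is that the random flow stretches the short arc $J_w$ into an admissible arc of length of order one, on which the
integral of $v$ is at most $\cN$.

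Let $s=\delta L$ and $\gamma\cap E_w\ne\emptyset$. By Lemma \ref{Lcover} there are $a\in[w]$ and $y\in W(a)$ with $J_w\subset B(y,Ks)$, where $K$ is a constant. Put $z=\pi a$. Consider the event
$$
\mathcal G=\Bigl\{\max_{0\le t\le1}|B_{k+t}-B_k|\le L\ \text{ for all }k<|w|\Bigr\}.
$$
We have $X_{k+1}=T_k\circ X_k$ with random diffeomorphisms $T_k$. By \eqref{Gron}, on $\mathcal G$ they satisfy $\|T_k-T\|_{C^1}\le Ks$, after enlarging $K$. Apply Lemma \ref{Ltrack} with
$\beta=\alpha_1$, and let $n=|w|-n_0$. Together with (F1) it shows that on $\mathcal G$
\begin{equation}\label{Shadow}
|X_k(x)-T^kz|\le\alpha_12^{k-n}+C\alpha2^{-k},\qquad x\in J_w,\quad0\le k\le n .
\end{equation}
Note that $n\to\infty$ and $ns\to0$ as $\delta\to0$, by \eqref{Moran}. So for small $\delta$, \eqref{Shadow} gives $X_n(J_w)\subset B(T^nz,2\alpha_1)$ and
$$
\int_0^nc(X_t(x),-t)\dd t\le S_n\phi(z)+C,\qquad \sum_{k<n}\|DT_k(X_k(x))-DT(T^kz)\|\le C\alpha+Kns\le\eta_0 .
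$$
The tangent vectors of $J_w$ lie in $\cC_z(2)$. By Lemma \ref{Lmat} the arc $X_n(J_w)$ is admissible, and $X_n$ multiplies length along $J_w$ by at least
$C^{-1}e^{S_n\chi(z)}\ge1/(C's)$. Changing variables, we find that on $\mathcal G$
$$
\int_{J_w}v\circ X_n\le Cs\,\cN .
$$
The complement of $\mathcal G$ contributes to $\cP^nv(x)$ at most $e^{Cn}\cdot C|w|e^{-L^2/C}\le\delta^{N+1}$. We integrate the inequality $v\le\cP^nv$ over $J_w$, using \eqref{FK}, and combine the result with $v\le1$:
$$
\int_{J_w}v\le Cs\min\bigl\{1,\ e^{S_{|w|}\phi(z)}\cN\bigr\}+Cs\,\delta^{N+1}.
$$
Finally $\min\{1,t\}\le t^\theta$ for $\theta\in[0,1]$, and \eqref{Count} turns the last bound into \eqref{UpB}. Lemma \ref{Lupper} is proved. \hfill$\square$

\section{Construction of subsolutions}\label{Sub}

It remains to prove Lemma \ref{Llower}. We first estimate the dilution of a single filament. The constant $c_0$ below must not depend on $m$.

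\begin{lem}\label{Lgauss}
There is $c_0>0$ such that for every $m\ge1$ and all $\delta<\delta_m$ the following holds. If $a\in\Sigma$, $y\in W(a)$ and $|x-y|\le\delta$, then
$$
\cP^m\one_{B(T^my,\delta)}(x)\ge c_0\,e^{S_m(\phi-\chi)(a)} .
$$
\end{lem}
\begin{proof}
Write $x=y+\delta\xi$ and $z=\pi a$. Linearization along $\Psi_t(y)$ and Gronwall's inequality give
$$
|X_m(x)-T^my-\delta Z|\le C_m\delta^2(1+B_m^*)^2 .
$$
Here $Z$ is Gaussian with mean $F_0\xi$ and covariance
$$
Q=2\int_0^mF_tF_t^*\dd t,\qquad F_t=D\Psi_m(y)D\Psi_t(y)^{-1}.
$$
For integer $k$ we have $F_k=DT^{m-k}(T^ky)$. For $t\in[k,k+1]$, the matrix $F_t$ differs from $F_k$, and from $F_{k+1}$, by a right factor that is bounded and has bounded inverse. Hence
\begin{equation}\label{Q}
C^{-1}(I+F_0F_0^*)\le Q\le C\sum_{k=0}^mF_kF_k^* .
\end{equation}

By (F1) and Lemma \ref{Lmat}, $\|F_k\|\le C4^{-k}e^{S_m\chi(z)}$. So the largest eigenvalue of $Q$ is at most $Ce^{2S_m\chi(z)}$. To bound the others, take $0\ne e\in E^u_z$ and set
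$e_k=DT^k(y)e\in\cC_{T^kz}(1)$. Let $H_k$ be the tangent hyperplane at $T^ky$ to the local stable manifold of $T^kz$. Since $\alpha$ is small, $DT$ maps $H_k$ to $H_{k+1}$
with norm at most $\frac12$, and the angle between $H_k$ and $e_k$ is bounded below. If $p\perp e_m$, then $F_k^*p\perp e_k$, and $|F_k^*p\cdot\zeta|\le2^{k-m}|p||\zeta|$ for $\zeta\in H_k$. Thus
$|F_k^*p|\le C2^{k-m}|p|$. By \eqref{Q}, $Qp\cdot p\le C|p|^2$ on the hyperplane $e_m^\perp$. The min-max principle shows that $N-1$ eigenvalues of $Q$ are bounded, and so
$\det Q\le Ce^{2S_m\chi(z)}$.

The lower bound in \eqref{Q} gives $|Q^{-1/2}(p-F_0\xi)|\le C$ for $|p|\le\frac12$. Therefore
$$
\mathbb P\bigl(|Z|\le\tfrac12\bigr)\ge C^{-1}(\det Q)^{-1/2}\ge C^{-1}e^{-S_m\chi(z)} .
$$
For $\delta<\delta_m$, imposing in addition $B^*_m\le\delta^{-1/4}$ removes at most half of this probability. On the remaining event $|X_m-T^my|<\delta$, the path stays in $\Omega$, and
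$\int_0^mc(X_t,-t)\dd t\ge S_m\phi(y)-1\ge S_m\phi(z)-C$. Now use \eqref{FK}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Llower}]
Let $\mu=\mu_\theta$, $j=d(\theta)\chi-\theta\phi$ and $\psi=j+\phi-\chi$. By (F4), $\int\psi\dd\mu=\sigma(\mu)>0$. Put $\eta=\sigma(\mu)/2$ and
$$
\omega(a)=\inf_{k,n\ge0}\exp\bigl(S_k(\psi-\eta)(a)+S_n(j-d\chi)(T^ka)\bigr).
$$
By Birkhoff's theorem, for $\mu$-almost every $a$ the exponent equals $k\eta+n\bigl(h(\mu)-d\lambda(\mu)\bigr)+o(k+n)$. If $d<h(\mu)/\lambda(\mu)$, it is therefore bounded below. In the
other case of the lemma $j=d\chi$, the second sum vanishes, and the same conclusion holds. Thus $\omega>0$ almost everywhere.

By (F1), $\omega$ changes by a bounded factor when the past of $a$ is changed. We replace the past by a fixed one depending only on $a_0$. Then $\omega$ depends only on the future, and
by its definition
\begin{equation}\label{Omega}
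\omega(a)\le Ce^{S_n(j-d\chi)(a)},\qquad \omega(a)\le Ce^{S_m(\psi-\eta)(a)}\,\omega(T^ma)\qquad\text{for all }m,n\ge0 .
\end{equation}
Let $V(a)=\{x:\dist(x,W(a))\le\delta\}$ and $I(x)=\{a:x\in V(a)\}$. Define
$$
v(x)=\delta^{-d}\int_\Sigma\omega(a)\one_{V(a)}(x)\dd\mu(a)=\delta^{-d}\int_{I(x)}\omega\dd\mu .
$$
This function has compact support in $\Omega$. We check the three required properties.

\smallskip\noindent{\it Mass.} By (F2) and \eqref{Plaque}, each $V(a)$ has volume at least $\delta/C$. Hence $\int v\dd x\ge C^{-1}\delta^{1-d}\int\omega\dd\mu$, and the last integral is positive.

\smallskip\noindent{\it Uniform bound.} Let $a,a'\in I(x)$, and choose $y\in W(a)$, $y'\in W(a')$ with $|y-y'|\le2\delta$. Let $w\in\cW_\delta$ be the word with $a\in[w]$. We apply Lemma \ref{Ltrack} with
$s=\delta$, $K=2$, $\beta=\alpha$ and $x_k=T^ky'$. In view of \eqref{Plaque} it gives
\begin{equation}\label{Close}
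|T^k\pi a'-T^k\pi a|\le5\alpha\qquad\text{for }0\le k\le n:=|w|-n_0 .
\end{equation}
Since $a'\in I(x)$ is arbitrary, (F4) yields $\mu(I(x))\le Ce^{-S_nj(a)}$. By \eqref{Omega} and \eqref{Moran},
$$
\omega(a)\,\mu(I(x))\le Ce^{-dS_n\chi(a)}\le C\delta^d\qquad\text{for every }a\in I(x).
$$
Integrating over $I(x)$ we get $v(x)\le C$.

\smallskip\noindent{\it Growth.} Fix $m$, and let $\delta<\delta_m$ be so small that $n\ge m$ in \eqref{Close}. Fix $x$ with $I(x)\ne\emptyset$, and set
$G(a)=\omega(a)\,\cP^m\one_{V(a)}(x)$. Then $\cP^mv(x)=\delta^{-d}\int G\dd\mu$, and $G$ depends only on the future of $a$. Let $\mathcal Z$ be the union of the cylinders $[w']$, $|w'|=m$, that meet $I(x)$. By \eqref{Close} and (F4),
$$
\mu(\mathcal Z)\le Ce^{-S_mj(a)}\qquad\text{for every }a\in I(x).
$$
The Gibbs property also gives $\mu([w']\cap T^{-m}[w''])\le C\mu[w']\mu[w'']$ for all words $w''$. Consequently
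$\int_{\mathcal Z}G\circ T^m\dd\mu\le C\mu(\mathcal Z)\int G\dd\mu$, and so
\begin{equation}\label{Entropy}
\int G\dd\mu\ge C^{-1}\int_{I(x)}e^{S_mj(a)}\,G(T^ma)\dd\mu(a).
\end{equation}
For $a\in I(x)$ choose $y\in W(a)$ with $|x-y|\le\delta$. Then $B(T^my,\delta)\subset V(T^ma)$ by \eqref{Plaque}. Lemma \ref{Lgauss} and \eqref{Omega} give
$$
e^{S_mj(a)}G(T^ma)\ge c_0\,e^{S_m\psi(a)}\omega(T^ma)\ge C^{-1}e^{\eta m}\omega(a).
$$
Substituting this in \eqref{Entropy} we obtain $\cP^mv\ge C^{-1}e^{\eta m}v$, with $C$ independent of $m$.

It remains to choose $m$ with $C^{-1}e^{\eta m}\ge6$, and to define $v_\delta$ by dividing $v$ by its uniform bound.
\end{proof}

\end{document}
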